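\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\widehat h}
\newcommand{\ovl}{\overline}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[Geometric Bogomolov for semiabelian varieties]{A short proof of the geometric Bogomolov conjecture for semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo and Yu that classifies the subvarieties with dense small points of a semiabelian variety over a function field, in every characteristic and transcendence degree. Like the earlier proofs, it starts from the case of abelian varieties. The passage to semiabelian varieties uses heights of points and of polynomials, and needs no metrized line bundles, arithmetic intersection numbers or equidistribution.
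\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
Let $k$ be an algebraically closed field. Let $\mathfrak B$ be a normal projective $k$-variety of positive dimension, with an ample line bundle $\mc H$, and put $K=k(\mathfrak B)$ and $F=\ovl K$. These data define heights over $F$. The Bogomolov problem asks which subvarieties of a semiabelian variety have dense sets of points of arbitrarily small canonical height.

Over number fields, the answer for abelian varieties is due to Ullmo \cite{Ul} and Zhang \cite{Zh98}. Chambert-Loir \cite{CL} treated almost split semiabelian varieties and David--Philippon \cite{DP} the general case, which K\"uhne \cite{Ku} later reproved by equidistribution.

Over function fields, subvarieties defined over $k$ give further examples. After work of Gubler \cite{Gu} and Yamaki \cite{Ya}, and in characteristic $0$ of Gao--Habegger \cite{GH} and Cantat--Gao--Habegger--Xie \cite{CGHX}, the abelian case was settled by Xie--Yuan \cite{XY}. Luo--Yu \cite{LY} deduced the semiabelian case from it. Hultberg \cite{Hu} extended their reduction to globally valued fields, over which Lin--Lu--Yap \cite{LLY} have since proved the abelian case in all characteristics.

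Consider a semiabelian variety over $F$,
$$0\longrightarrow T=\Gm^t\longrightarrow G\xrightarrow{\ \pi\ } A\longrightarrow 0.$$
Let $\ovl\pi:\ovl G\to A$ be the $(\PP^1)^t$-bundle associated with the torsor $G$, let $M$ be the line bundle of its boundary divisor, and let $N$ be a symmetric ample line bundle on $A$. The bundle $L=M+\ovl\pi^*N$ is ample. Each $[n]$, $n\geq1$, extends to a finite endomorphism of $\ovl G$ with $[n]^*M\simeq nM$. The canonical height on $G(F)$ is
$$\hh=\hh_L=\hh_M+\hh_N\circ\pi,\qquad \hh_M(x)=\lim_{n\to\infty}\frac{h_M(nx)}{n},$$
where $\hh_N$ is the N\'eron--Tate height.

For a closed subvariety $X\subset G$, put $X(\epsilon)=\{x\in X(F)\mid \hh(x)\leq\epsilon\}$. We call $X$ \emph{small} if $X(\epsilon)$ is Zariski dense in $X$ for every $\epsilon>0$. We write $\Stab(X)$ for the reduced stabilizer of $X$ and $\Stab_0(X)$ for its identity component.

\begin{theo}[{Luo--Yu \cite[Theorem 1.1]{LY}}]\label{main}
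Let $X\subset G$ be a closed subvariety, and let $\widetilde X$ be its image in $\widetilde G=G/\Stab_0(X)$. The following are equivalent.
\begin{enumerate}
\item[\textnormal{(a)}] $X$ is small.
\item[\textnormal{(b)}] $X$ is \emph{special}: we have $\widetilde X=\psi(X_{0,F})+\tau$, where $X_0$ is a closed subvariety of a semiabelian variety $G_0$ over $k$, $\psi:G_{0,F}\to\widetilde G$ is a homomorphism with finite kernel, and $\tau\in\widetilde G(F)$ is torsion.
\end{enumerate}
\end{theo}

The purpose of this article is a simpler proof of Theorem \ref{main}. Apart from textbook facts, its only input is the abelian case, which is also the starting point of \cite{LY}.

\begin{theo}[{Xie--Yuan \cite[Theorem 1.1]{XY}}]\label{XY}
Let $Z$ be a small subvariety of an abelian variety $A'$ over $F$, and let $\tr:A_{0,F}\to A'$ be the $F/k$-trace of $A'$. Then $Z=\tr(Y_F)+B+\tau$ for a closed $k$-subvariety $Y\subset A_0$, an abelian subvariety $B\subset A'$ and a torsion point $\tau$.
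\end{theo}

Recall that $\tr$ is universal among homomorphisms to $A'$ from abelian varieties defined over $k$, and that its kernel is finite \cite[\S6]{Co}.

\subsection{New ingredients and earlier work}
The proof in \cite{LY} constructs semipositive adelic metrics on $\ovl G$, proves a new form of Zhang's fundamental inequality, and expresses smallness by the vanishing of arithmetic intersection numbers. It then treats quasi-split groups by extending Yamaki's relative heights, and reduces to them by a splitting criterion. The more general proof in \cite{Hu} also passes through the quasi-split case, using intersection theory over globally valued fields. We replace these steps by three observations.
\begin{enumerate}
\item To show that $X$ is small, it suffices to find dense points on $nX$ whose height is bounded independently of $n$. Crude estimates are therefore enough, and they follow from Gauss's lemma and linear algebra.
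\item An elliptic curve over $k$ covers $\PP^1$ compatibly with heights. So Theorem \ref{XY} already handles toric coordinates.
\item Working with $\ell X$ in place of $X$, for one prime $\ell$, eliminates the nonconstant part of the abelian quotient.
\end{enumerate}

Several ideas are borrowed. The most important is due to Luo--Yu \cite[\S5.4]{LY}: the fibered powers of a small subvariety over $A$ are small, and one should apply to them a relative version of the difference map of \cite[Lemma 3.1]{Zh98}. We prove the statements we need from scratch. Scaling the abelian and toric directions differently appears in \cite{DP,Ku,LY}. The description of small points by bounded heights of multiples, and the proof of Lemma \ref{hom}(1), follow Poonen \cite{Po}, who credits Hrushovski.

Lemmas \ref{upper} and \ref{slice} are elementary substitutes for the two halves of Zhang's inequality \cite[Theorem 5.2]{Zh95}. The first is an interpolation argument of the kind used for tori in \cite{BZ,AD}. In Lemma \ref{kron}, the integrality of $\hh_M$ also occurs in Liu \cite[\S2.2]{Liu}, and the seesaw theorem plays the same role as in \cite[\S5.3]{LY}.

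\subsection{Outline of the proof}
The implication (b)$\Rightarrow$(a) follows from observation (1). For the converse, we reduce to $\Stab(X)=0$. Let $x$ be a generic point of $X$ and put $s=\pi(x)$.

The point $x$ is determined by $s$ together with the differences $x_j-x\in T$, where the $x_j$ are sufficiently many generic points of $X$ above $s$. We lift the coordinates of these differences to a constant elliptic curve $E$, and obtain a point $e$ of a power $E^n$. Since fibered powers are small, the closure of $(s,e)$ in $A\times E^n_F$ is small.

Carrying this out for $\ell x$ shows that $e$ can be chosen so that $(\ell s,e)$ already determines $s$. Then no point of order $\ell$ of $A$ stabilizes the closure of $(s,e)$, and Theorem \ref{XY} makes this closure constant up to torsion. Hence a multiple of $X$ is parametrized by a rational section over a constant variety. The heights of its values at $k$-points are integers, so the small ones vanish. A Kronecker-type lemma finishes the proof.

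\subsection{Structure of the article}
Section \ref{sec:small} contains the formal properties of small points, the implication (b)$\Rightarrow$(a), and the lemma on points of height zero. Section \ref{sec:poly} proves that fibered powers are small. Section \ref{sec:proof} proves (a)$\Rightarrow$(b).

\section*{Notation and conventions}
Varieties are integral, and are defined over $F$ unless stated otherwise. Closed subgroups carry their reduced structure, and $H^0$ is the identity component of $H$. Dense means Zariski dense.

A prime divisor $\nu$ of $\mathfrak B$ has a positive integer degree $\deg_{\mc H}(\nu)$. We put $\log|a|_\nu=-\deg_{\mc H}(\nu)\ord_\nu(a)$. These absolute values are ultrametric and trivial on $k$, and they satisfy the product formula. They define the Weil height $h$ on $\PP^r(F)$, and we put $h(a)=h(1:a)$. Replacing $K$ by a finite extension, $\mathfrak B$ by its normalization there and $\mc H$ by its pullback multiplies all heights by the degree of the extension.

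Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $F$. The \emph{locus} of a point $x\in V(\Omega)$ is the smallest closed $F$-subvariety of $V$ containing $x$. We call $x$ a \emph{generic point} of its locus, whose function field is then $F(x)$. Two generic points of one variety are conjugate under $\Aut(\Omega/F)$. A point of $G(\Omega)$ is \emph{small} if its locus is small. We say that $y$ \emph{determines} $x$ if every element of $\Aut(\Omega/F)$ fixing $y$ fixes $x$. Equivalently, $F(x,y)/F(y)$ is purely inseparable.

\section{Small points on semiabelian varieties}\label{sec:small}

\subsection{Basics on groups and heights}
Connected closed subgroups and quotients of semiabelian varieties are semiabelian, and $[n]$ is finite and surjective \cite[\S5.4]{Br}. Torsion points are dense in every closed subgroup. Extending an algebraically closed ground field creates no new torsion points, and hence no new closed subgroups.

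For a closed subvariety $X\subset G$ and $m\geq1$, we have
\begin{equation}\label{stab}
\Stab(mX)=m\Stab(X).
\end{equation}
Indeed, if $mg$ stabilizes $mX$, then $g+X$ is a component of $X+G[m]$, so $g\in\Stab(X)+G[m]$. The other inclusion is clear.

By Tate's argument, $\hh=h_L+O(1)$, and $\hh_M$ and $\hh_N$ are homogeneous of degrees $1$ and $2$. Both are nonnegative; for $\hh_M$ this holds because $h_M$ is bounded below off the boundary. Thus $\hh$ is invariant under torsion translations, and
\begin{equation}\label{scale}
0\leq n\,\hh(x)\leq \hh(nx)\leq n^2\,\hh(x)\qquad (x\in G(F),\ n\geq1).
\end{equation}
On a product we use the sum of the canonical heights of the factors.

We also use a standard property of a morphism $\phi:V\to V'$ of quasi-projective varieties, with heights given by any projective embeddings:
\begin{enumerate}
\item[(H)] The image of a set of bounded height has bounded height, and every subset of $\phi(V(F))$ of bounded height is such an image.
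\end{enumerate}
The first assertion holds because $\phi$ is locally given by polynomials. For the second, noetherian induction and the choice of a multisection reduce us to a finite morphism of affine varieties. There the coordinates of $v$ satisfy monic equations whose coefficients are polynomials in $\phi(v)$.

\subsection{$X$ is special $\Rightarrow$ $X$ is small}

\begin{lemm}\label{hom}
Let $\phi:G\to G'$ be a homomorphism of semiabelian varieties and put $H=(\ker\phi)^0$. Let $X\subset G$ be a closed subvariety and $X'$ the closure of $\phi(X)$.
\begin{enumerate}
\item[\textnormal{(1)}] If $X$ is small, then $X'$ is small.
\item[\textnormal{(2)}] If $X'$ is small and $X+H=X$, then $X$ is small.
\end{enumerate}
\end{lemm}

\begin{proof}
By (H), there is a constant $c$ with
$$\phi(G(1))\subset G'(c),\qquad G'(1)\cap\phi(G)\subset\phi(G(c)).$$
By \eqref{scale}, the first inclusion gives $\phi(G(n^{-2}))\subset G'(c/n)$ for all $n$. This proves (1).

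For (2), fix $n$. The points $x\in X(F)$ with $\phi(x)\in G'(n^{-2})$ are dense in $X$. For such an $x$, choose $g\in G(c)$ with $\phi(g)=n\phi(x)$, and write $g=nx'$. Then $\hh(x')\leq c/n$, and a positive multiple of $x'-x$ lies in $H$. As $H$ is divisible, a torsion translate of $x'$ lies in $x+H$. Translating it by the torsion points of $H$, we see that $X(c/n)$ contains a dense subset of $x+H$. So $x$ lies in the closure of $X(c/n)$.
\end{proof}

The condition $X+H=X$ is automatic when $\ker\phi$ is finite. Taking $\phi=\mathrm{id}$ shows that smallness does not depend on $N$ or on the coordinates of $T$.

\begin{coro}\label{easy}
A special subvariety is small.
\end{coro}

\begin{proof}
Use the notation of Theorem \ref{main}(b). The group $G_0(k)$ has bounded height, so $\hh$ vanishes on it by \eqref{scale}. Since $X_0(k)$ is dense in $X_{0,F}$, the latter is small. Then $\widetilde X$ is small by Lemma \ref{hom}(1), and $X$ is small by Lemma \ref{hom}(2).
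\end{proof}

\subsection{Constant points}
We say that $X\subset G$ \emph{has dense constant points} if $\psi(G_0(k))\cap mX$ is dense in $mX$ for some $m\geq1$, some semiabelian variety $G_0$ over $k$, and some homomorphism $\psi:G_{0,F}\to G$. If a multiple of $X$ has this property, so does $X$.

\begin{lemm}\label{const}
If $X\subset G$ has dense constant points, then $G_0$ and $\psi$ can be chosen so that $\ker\psi$ is finite and $X=\psi(X_{0,F})+\tau$, with $X_0\subset G_0$ a closed $k$-subvariety and $\tau$ a torsion point.
\end{lemm}

\begin{proof}
The subgroup $(\ker\psi)^0$ is defined over $k$. Dividing by it, we may assume that $\psi$ is finite. The points $x\in X(F)$ with $mx\in\psi(G_0(k))$ are dense. They lie in $\psi(G_0(k))+G[m]$, because $G_0(k)$ is divisible. So for some $\tau\in G[m]$, a subset of $G_0(k)$ maps onto a dense subset of $X-\tau$. The closure of this subset is defined over $k$, and one of its components maps onto $X-\tau$.
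\end{proof}

\begin{lemm}\label{kron}
Let $A_0$ be an abelian variety over $k$, and let $G$ be an extension of $A_{0,K}$ by $\Gm^t$ defined over $K$. Put
$$\Lambda=\{x\in G(K)\mid \pi(x)\in A_0(k),\ \hh_M(x)<1\}.$$
There are a semiabelian variety $G_0$ over $k$, an embedding of groups $G_{0,K}\subset G$ and an integer $m\geq1$ such that $m\Lambda\subset G_0(k)$.
\end{lemm}

\begin{proof}
By the Weil--Barsotti formula, $G$ is given by $\eta_1,\dots,\eta_t\in A_0^\vee(K)$. These extend to morphisms $\eta_i:U\to A_0^\vee$, where $U\subset\mathfrak B$ is a smooth open subset whose complement has codimension at least $2$. Pulling back the Poincar\'e bundle gives line bundles $\mc Q_i$ on $A_0\times U$. The associated $\Gm^t$-torsor is a group scheme $\mc G$ over $U$ with generic fiber $G$.

A point $x\in G(K)$ above $y\in A_0(k)$ is a tuple of nonzero rational sections $x_i$ of $\mc Q_i|_{\{y\}\times U}$. The Weil height for $M$ given by the boundary of the $(\PP^1)^t$-bundle compactifying $\mc G$ takes at $x$ the value
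$$\sum_{i=1}^t\sum_\nu\deg_{\mc H}(\nu)\,|\ord_\nu(x_i)|.$$
The point $nx$ corresponds to the sections $x_i^{\otimes n}$. So this integer is homogeneous of degree $1$ in $x$, and equals $\hh_M(x)$. It is less than $1$ exactly when every $x_i$ is a trivialization. Hence $\Lambda$ is the group of sections in $\mc G(U)$ with constant image in $A_0$.

Let $H\subset A_0$ be the closure of the group $\pi(\Lambda)$, and let $m=[H:H^0]$. Let $\eta_i'$ be the composite of $\eta_i$ with $A_0^\vee\to (H^0)^\vee$. If $C\subset U$ is a complete curve, then $\mc Q_i|_{\{y\}\times C}$ is trivial for a dense set of $y\in H^0(k)$. By the seesaw theorem \cite[\S5]{Mu}, $\mc Q_i|_{H^0\times C}$ is a pullback from $H^0$. Thus $\eta_i'$ contracts $C$.

It follows that $\eta_i'$ is constant. Otherwise some hyperplane section would pull back to a nonzero effective divisor on $U$. A general complete intersection curve in $\mathfrak B$ lies in $U$ and meets this divisor in a nonempty finite set, so it would not be contracted.

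Therefore the part of $\mc G$ above $H^0\times U$ is $G_0\times U$ for a semiabelian variety $G_0$ over $k$. An element of $m\Lambda$ is a morphism from $U$ to a fiber of $G_0\to H^0$. This fiber is affine and $\mc O(U)=k$, so the morphism is constant.
\end{proof}

\section{Heights of polynomials and fibered powers}\label{sec:poly}

\subsection{Two auxiliary lemmas}
The height $h(P)$ of a nonzero polynomial is the projective height of its coefficients. The height of a subspace of $F^r$ is that of its Pl\"ucker coordinates. A subspace and its annihilator have the same Pl\"ucker coordinates up to order and signs, and hence the same height. By the ultrametric inequality, the height of a subspace is at most the sum of the heights of the vectors in any basis.

\begin{lemm}\label{upper}
Let $P\in F[Z_0,\dots,Z_D]$ be irreducible, of degree $\delta_i$ in $Z_i$. Suppose that its zeros $(a_0,\dots,a_D)$ with all $h(a_i)\leq C$ are dense in $\{P=0\}$. Then
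$$h(P)\leq 2^{D+2}\,C\,(\delta_0+\dots+\delta_D).$$
\end{lemm}

\begin{proof}
For $j=1,2$, let $R_j$ be the space of polynomials of degree at most $j\delta_i$ in each $Z_i$, with its basis of monomials. Put $\rho=\dim R_1$, so that $\dim R_2\leq 2^{D+1}\rho$.

The subspace $PR_1\subset R_2$ has height $\rho\,h(P)$. To see this, fix a place and scale $P$ so that its largest coefficient has absolute value $1$. Multiplication by the reduction of $P$ is injective, so the largest $\rho\times\rho$ minor of the map $P:R_1\to R_2$ also has absolute value $1$. Undoing the scaling and summing over the places gives the claim.

By density, $PR_1$ consists of the elements of $R_2$ vanishing at the given zeros. So its annihilator has a basis of evaluations at such zeros. Evaluation at $(a_i)$ has height $\sum_i2\delta_ih(a_i)$. Hence
$$\rho\,h(P)\leq \dim R_2\cdot 2C\sum_i\delta_i\leq 2^{D+2}\rho\,C\sum_i\delta_i.\qedhere$$
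\end{proof}

Let $V$ be a variety and $z=(z_1,\dots,z_D)$ a transcendence basis of $F(V)/F$. For $f\in F(V)$, let $P_f\in F[Z_0,\dots,Z_D]$ be an irreducible polynomial with $P_f(f,z)=0$. It is unique up to a scalar. Define
$$h_z(f)=h(P_f)/\deg_{Z_0}P_f.$$

\begin{lemm}\label{slice}
For $f_1,\dots,f_r\in F(V)$, the points $v\in V(F)$ satisfying
$$z(v)\in k^D\quad\text{and}\quad\sum_j h(f_j(v))\leq\sum_j h_z(f_j)$$
are dense in $V$.
\end{lemm}

\begin{proof}
Any dense open subset of $V$ contains a dense open subset $V'$ on which the $f_j$ are regular and $z$ is finite and flat, of degree $\Delta$ say, onto an open subset $U\subset\mathbb A^D$. We may assume that the leading coefficients of the $P_{f_j}$ in $Z_0$ vanish nowhere on $U$.

As $k$ is infinite, we can choose $a\in U(F)\cap k^D$. Let $v_1,\dots,v_\Delta$ be its preimages in $V'$, listed with multiplicity. Let $f$ be one of the $f_j$, and put $\delta=\deg_{Z_0}P_f$. The characteristic polynomial of $f$ over $F(z)$ is a power of its minimal polynomial. Specializing at $a$, we find that $\prod_i(Z_0-f(v_i))$ is proportional to $P_f(Z_0,a)^{\Delta/\delta}$. By Gauss's lemma, the height of polynomials is additive in products. Since $a\in k^D$, we obtain
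$$\frac1\Delta\sum_i h(f(v_i))=\frac{h(P_f(Z_0,a))}{\delta}\leq h_z(f).$$
Summing over $f=f_1,\dots,f_r$ shows that some $v_i$ satisfies the required inequality.
\end{proof}

\subsection{Fibered powers}
We use B\'ezout's theorem over $F$ in the following form. Let $V$ be projective of dimension $D$, and let $\phi_1,\dots,\phi_D:V\to\PP^r$ be morphisms. Let $z_i$ be the pullback by $\phi_i$ of a quotient of two linear forms. If $z$ is a transcendence basis, then
\begin{equation}\label{bezout}
[F(V):F(z)]\leq \phi_1^*\mc O(1)\cdots\phi_D^*\mc O(1).
\end{equation}
If the right side is positive and the $2D$ forms are general, then $z$ is a transcendence basis and equality holds. Indeed, a general fiber of $z$ consists of isolated points of an intersection of $D$ members of these base-point-free systems; see \cite[\S12.2]{Fu}. For general forms the fiber is the whole intersection, since the latter avoids the zeros of the denominators. As $k$ is infinite, general forms may be chosen with coefficients in $k$.

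Let $X\subset G$ be a closed subvariety and $S$ the closure of $\pi(X)$. A \emph{fiber tuple} of $X$ is a tuple $(x_1,\dots,x_q)$ of generic points of $X$ with a common image $s\in A(\Omega)$, such that the fields $F(x_j)$ are algebraically independent over $F(s)$. Its locus is a component of $X\times_S\dots\times_SX$ dominating $S$.

\begin{prop}\label{fiber}
Suppose that $X$ is small.
\begin{enumerate}
\item[\textnormal{(1)}] Every fiber tuple $(x_1,\dots,x_q)$ of $X$ is a small point of $G^q$.
\item[\textnormal{(2)}] If $A=A_{0,F}$ and $S=Y_F$, with $Y\subset A_0$ defined over $k$, then the points of $X(\epsilon)$ above $Y(k)$ are dense in $X$ for every $\epsilon>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D=\dim X$ and $d=\dim S$. Fix closed embeddings $\iota:\ovl G\to\PP^r$ and $\jmath:A\to\PP^r$, with $\jmath^*\mc O(1)$ symmetric. In case (2), take $\jmath$ defined over $k$. By (H), there is a constant $C$ bounding $h\circ\iota$ and $h\circ\jmath\circ\pi$ on $G(1)$. Fix $n\geq1$.

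\emph{Step 1: a transcendence basis.} On the closure $\ovl X\subset\ovl G$, consider the line bundles
$$L'=(\iota\circ[n])^*\mc O(1),\qquad N'=(\jmath\circ\ovl\pi)^*\mc O(1).$$
Since $L'$ is ample and $\dim S=d$, we have $N'^{\,d}\cdot L'^{\,D-d}>0$. Choose an integer $m\geq n$ and put $\Delta=(m^2N')^d\cdot L'^{\,D-d}$. If $d>0$, take $m$ so large that
\begin{equation}\label{large}
(m^2N')^{d-1}\cdot L'^{\,D-d+1}\leq\Delta.
\end{equation}
Let $z_1,\dots,z_D$ be quotients of general $k$-linear forms, pulled back by $\jmath\circ[m]\circ\ovl\pi$ for $i\leq d$ and by $\iota\circ[n]$ for $i>d$. The first morphism pulls $\mc O(1)$ back to $m^2N'$. So $z$ is a transcendence basis with $[F(X):F(z)]=\Delta$. Moreover, $z_1,\dots,z_d\in F(S)$.

\emph{Step 2: a bound independent of $n$.} Let $f_1,\dots,f_r\in F(X)$ be the coordinates of $\iota\circ[n]$ in a standard affine chart meeting the image of $X$. Let $f$ be one of them, and let $\delta_i$ be the degree of $P_f$ in $Z_i$.

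Suppose that $i\geq1$ and $\delta_i>0$. Replacing $z_i$ by $f$ gives another transcendence basis $z'$. The field $F(f,z)$ has degree $\delta_0$ over $F(z)$ and degree $\delta_i$ over $F(z')$. By \eqref{bezout}, together with \eqref{large} if $i\leq d$,
$$\frac{\delta_i}{\delta_0}=\frac{[F(X):F(z')]}{[F(X):F(z)]}\leq1.$$

For $v\in X(m^{-2})$, both $nv$ and $mv$ lie in $G(1)$. So $f(v)$ and the $z_i(v)$ have height at most $C$, provided that their denominators do not vanish at $v$. As $X$ is small, the resulting points $(f(v),z(v))$ are dense in $\{P_f=0\}$. Lemma \ref{upper} gives
$$h_z(f)\leq C':=2^{D+2}(D+1)C.$$

\emph{Step 3: small points.} Let $W$ be the locus of $(x_1,\dots,x_q)$. For $i\leq d$, the element $z_i(x_j)$ does not depend on $j$. These $d$ elements and the $z_i(x_j)$ with $i>d$ form a transcendence basis $w$ of $F(W)$. The polynomial of $f_i(x_j)$ with respect to $w$ is $P_{f_i}$ with its variables renamed. Hence $h_w(f_i(x_j))\leq C'$ for all $i$ and $j$.

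By Lemma \ref{slice}, $W$ has a dense set of points $(v_1,\dots,v_q)$ at which $w$ takes values in $k$ and
$$\sum_j h(\iota(nv_j))\leq\sum_{i,j}h(f_i(v_j))\leq qrC'.$$
By (H), we have $\hh(nv_j)\leq C''$ with $C''$ independent of $n$. So $\hh(v_j)\leq C''/n$ by \eqref{scale}. Since $n$ is arbitrary, this proves (1).

In case (2), take $q=1$. The functions $z_1,\dots,z_d$ lie in $k(Y)$ and define a quasi-finite map on a dense open subset $Y'\subset Y$. A point of $Y'(F)$ mapping into $k^d$ is $k$-rational. So the points just constructed that lie above $Y'$ lie above $Y(k)$.
\end{proof}

\section{Proof of the geometric Bogomolov conjecture}\label{sec:proof}

\subsection{The relative Faltings--Zhang map}
Fix an elliptic curve $E$ over $k$, and let $\wp:E\to\PP^1$ be its first Weierstrass coordinate. We have $\wp\circ[2]=R\circ\wp$ for a rational function $R$ of degree $4$ over $k$. Since the absolute values are trivial on $k$, we have $h\circ R=4h$. Thus $h\circ\wp$ is the N\'eron--Tate height of the divisor $2[0]$.

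\begin{prop}\label{FZ}
Let $X\subset G$ be small, with $\Stab(X)=0$, and let $x$ be a generic point of $X$. There are $n\geq0$ and $e\in E^n(\Omega)$ such that $(x,e)$ is small and $(\pi(x),e)$ determines $x$.
\end{prop}

\begin{proof}
Put $s=\pi(x)$ and $X_s=X(\Omega)\cap\pi^{-1}(s)$. By noetherianity, there is a fiber tuple $(x_1,\dots,x_q)$ with $x_1=x$ for which the closed set
$$H=\bigcap_{j=1}^q(X_s-x_j)\subset T(\Omega)$$
is minimal. We claim that $H=0$.

Let $g\in H$. On any component of $X_s$, choose a point $x'$ that is generic over the algebraic closure of $F(x_1,\dots,x_q,g)$. Then $(x_1,\dots,x_q,x')$ is a fiber tuple, so $g+x'\in X_s$ by minimality. Hence $g+X_s\subset X_s$, and equality follows by noetherianity. Thus $H$ is the stabilizer of $X_s$ in $T(\Omega)$, which is a closed subgroup. A torsion point $g\in H$ is $F$-rational and satisfies $g+x\in X(\Omega)$, so $g\in\Stab(X)=0$. Since torsion points are dense in $H$, the claim follows.

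Put $c=(x_j-x)_j\in T^q(\Omega)$. If $\gamma\in\Aut(\Omega/F)$ fixes $s$ and $c$, then
$$\gamma x-x=\gamma x_j-x_j\in X_s-x_j\quad\text{for all }j,$$
so $\gamma x=x$. Thus $(s,c)$ determines $x$. By Proposition \ref{fiber}(1) and Lemma \ref{hom}(1), $(x,c)$ is small in $G^{q+1}$. By Lemma \ref{hom}(2), it is small in $G\times T^q$.

Write $c=(c_1,\dots,c_n)\in(\Omega^\times)^n$, and choose $e_i\in E(\Omega)$ with $\wp(e_i)=c_i$. Then $(s,e)$ determines $x$. The locus of $(x,e)$ dominates that of $(x,c)$. The canonical heights on $E$ and $\Gm$ are $h\circ\wp$ and $2h$, so $(x,e)$ is small.
\end{proof}

\subsection{Reduction to a constant abelian quotient}

\begin{prop}\label{param}
Let $X$ and $x$ be as in Proposition \ref{FZ}. There are an abelian variety $A_0$ over $k$, a closed $k$-subvariety $Y\subset A_0$, a generic point $y$ of $Y_F$, a homomorphism $\varphi:A_{0,F}\to A$ and an integer $m\geq1$ such that
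$$(mx,y)\text{ is small},\qquad mx\in G(F(y)),\qquad \pi(mx)=\varphi(y).$$
\end{prop}

\begin{proof}
Put $s=\pi(x)$, and fix a prime $\ell$ different from the characteristic. The variety $\ell X$ is small, and its stabilizer is trivial by \eqref{stab}. Proposition \ref{FZ}, applied to $\ell x$, gives $e\in E^n(\Omega)$ such that $(\ell x,e)$ is small and $(\ell s,e)$ determines $\ell x$. By Lemma \ref{hom}, $(x,e)$ and $(s,e)$ are small.

If $\gamma\in\Aut(\Omega/F)$ fixes $\ell x$, then $\gamma x-x$ is a torsion point. It is therefore $F$-rational and stabilizes $X$, so it is zero. Consequently,
\begin{equation}\label{det}
(\ell s,e)\text{ determines }x.
\end{equation}

Let $Z\subset A\times E^n_F$ be the locus of $(s,e)$, and let $\tr:A_{0,F}\to A\times E^n_F$ be the trace. By Theorem \ref{XY}, we can write $Z=\tr(Y'_F)+B+\tau$.

Suppose that $(b,0)\in B(F)$ and $\ell b=0$. Then $(s+b,e)$ is another generic point of $Z$, so some $\gamma\in\Aut(\Omega/F)$ sends $(s,e)$ to $(s+b,e)$. This $\gamma$ fixes $(\ell s,e)$. By \eqref{det} it fixes $x$, and hence $s$. So $b=0$.

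The kernel of $B\to E^n_F$ thus has no point of order $\ell$, and is finite. By Poincar\'e reducibility, $B$ is a quotient of $E^n_F$. The universal property of the trace gives $B=\tr(B_{0,F})$ for an abelian subvariety $B_0\subset A_0$. With $Y=Y'+B_0$, we obtain
$$Z=\tr(Y_F)+\tau.$$

Choose a generic point $y$ of $Y_F$ with $\tr(y)+\tau=(s,e)$. The point $(x,\tr(y))$ is a torsion translate of $(x,\pi(x),e)$, so it is small by Lemma \ref{hom}(1). As $\tr$ has finite kernel, $(x,y)$ is small by Lemma \ref{hom}(2).

By \eqref{det}, $y$ determines $x$. In characteristic $0$, this means that $x\in G(F(y))$. In characteristic $p$, the map $[p]$ factors through the relative Frobenius of $G$, so $p^jx\in G(F(y))$ for large $j$. In either case we can choose $m\geq1$ with $mx\in G(F(y))$ and $m\tau=0$. Then $\varphi=[m]\circ\mathrm{pr}_A\circ\tr$ has the required property.
\end{proof}

\subsection{$X$ is small $\Rightarrow$ $X$ is special}

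\begin{proof}[Proof of Theorem \ref{main}]
The implication (b)$\Rightarrow$(a) is Corollary \ref{easy}. Suppose that $X$ is small. Then $\widetilde X$ is small and has finite stabilizer. By Lemma \ref{const}, it suffices to show that some multiple of $\widetilde X$ has dense constant points. By \eqref{stab}, we may therefore assume that $\Stab(X)=0$, and must show that $X$ has dense constant points.

Take the data given by Proposition \ref{param}, and form the pullback
$$G'=G\times_{A,\varphi}A_{0,F}\subset G\times A_{0,F}.$$
This is an extension of $A_{0,F}$ by $\Gm^t$. Let $X'\subset G'$ be the locus of $(mx,y)$. It is small by Lemma \ref{hom}(2), and it dominates $mX$. Since $mx\in G(F(y))$, the projection $X'\to Y_F$ is birational. After a finite extension of $K$, we may assume that the extension $G'$ and the inverse $\sigma:Y_F\dashrightarrow X'$ of this projection are defined over $K$.

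By Proposition \ref{fiber}(2), the points of $X'(1/2)$ above $Y(k)$ are dense in $X'$. Outside a proper closed subset, they are values of $\sigma$ at $k$-points, and hence lie in $G'(K)$. By Lemma \ref{kron}, there are a constant semiabelian subvariety $G_{0,F}\subset G'$ and an integer $m'\geq1$ such that $[m']$ maps all of them into $G_0(k)$.

Let $\psi:G_{0,F}\to G$ be the restriction of the first projection. Then $\psi(G_0(k))\cap m'mX$ is dense in $m'mX$. So $X$ has dense constant points.
\end{proof}

\end{document}
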